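# The minimal resolution of a general instanton bundle of arbitrary rank

Claude

*Autonomous unpublished manuscript*

## Introduction

An instanton of rank $r$ and charge $n$ on $\mathbb P^3=\mathbb P^3_{\mathbb C}$ is a vector bundle $E$ which is the cohomology of a monad
$$\mathcal O(-1)^n\xrightarrow{\ \alpha\ }\mathcal O^{2n+r}\xrightarrow{\ \beta\ }\mathcal O(1)^n .$$
We write $\mathbf I_{r,n}$ for the main component of the stack of instantons. It is the one containing $F\oplus\mathcal O^{r-2}$, where $F$ is a general 't Hooft bundle (see Section 1). In this article we determine the minimal free resolution of a general member of $\mathbf I_{r,n}$.

A bundle has *natural cohomology* if each of its twists has at most one nonzero cohomology group. Hartshorne and Hirschowitz [HH1] proved that a general instanton of rank two has this property. They conjectured that its Betti numbers are as small as its Hilbert function allows. That resolution was computed by Rahavandrainy [R1], who later treated part of the case $c_1=-1$ by the Horace method [R2]. For lines and points, the analogous problem was studied by Idà [I] and by Hirschowitz and Simpson [HS].

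As far as we know, the question has remained open for instantons of rank at least three. We answer it for all these ranks and all charges. There is exactly one exception.

Let $t\ge0$ be the least integer with $r(t+1)(t+3)>6n$, and put $e_p=\chi(E\otimes\Omega^p(t+p))$. Explicitly,
$$e_0=r\tbinom{t+3}3-(t+2)n,\qquad e_1=\tfrac r2\,t(t+2)(t+3)-(3t+5)n,$$
$$e_2=\tfrac r2\,t(t+1)(t+3)-(3t+4)n,\qquad e_3=r\tbinom{t+2}3-(t+1)n .$$
We write $e^{\pm}=\max(\pm e,0)$.

**Theorem.** — *Let $r\ge3$, $n\ge1$, and let $E$ be general in $\mathbf I_{r,n}$.*

*(i) If $(r,n)\ne(3,2)$, the bundles $E$, $E\otimes\Omega^1$ and $E\otimes\Omega^2$ have natural cohomology.*

*(ii) If $(r,n)\ne(3,2)$, the minimal free resolution of $E$ is*
$$0\to F_2\to F_1\to F_0\to E\to0,\qquad F_p=\mathcal O(-t-p)^{e_p^+}\oplus\mathcal O(-t-p-1)^{e_{p+1}^-}.$$

*(iii) If $(r,n)=(3,2)$, there is one pair of extra terms, and the minimal free resolution is*
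$$0\to\mathcal O(-4)\to\mathcal O(-2)^3\oplus\mathcal O(-3)^2\to\mathcal O(-1)^6\oplus\mathcal O(-2)\to E\to0 .$$

The proof takes place on the boundary of $\mathbf I_{r,n}$ and uses no induction on the twist. In Section 1 we degenerate $E$ to the kernel of a surjection $\mathcal O^r\to\theta(2)$, where $\theta$ is the theta-characteristic of a union of rational curves. In rank two, such limits are due to Maruyama and Trautmann [MT] for lines, to Perrin [P] for conics in charge three, and to Jardim, Markushevich and Tikhomirov [JMT] for all rational curves. We then degenerate further, to a sum of $r$ ideals of curves cut down at about $2n$ points. Each point lies on one of the curves and is in general position with respect to the others.

In Section 2 we introduce a semistability condition on spaces of sections, which guarantees that general points impose the expected conditions. In Section 3 we verify it for the sections of $\Omega^p(k)$ vanishing on a general rational curve. In Section 4 we distribute the points among the $r$ summands. The resolution is deduced in the last section.

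**Notation.** Let $V=H^0\mathcal O(1)$, with basis $x_0,\dots,x_3$, and let $P(k)=\binom{k+3}3$. Put $M=\Omega^1(1)\subset V\otimes\mathcal O$ and $Q=M^*=\Omega^2(3)$.

## 1. Degenerations of instantons

### Transforms along rational curves

Let $C_1,\dots,C_m$ be smooth rational curves of degrees $d_i$, with $\sum d_i=n$. We assume them disjoint, except that two of them may meet at one point with distinct tangents. Let $T_i$ be the line bundle of degree $2d_i-1$ on $C_i$, and let $T=\bigoplus T_i$. A *transform* is the kernel of a surjection $\mathcal O^r\to T$.

**Lemma 1.** — *Every transform $E$ satisfies $\operatorname{Ext}^2(E,E)=0$.*

*Proof:* We have $H^2E=H^1T=0$. Hence $\operatorname{Ext}^2(E,E)$ injects into $\operatorname{Ext}^3(T,E)=\operatorname{Hom}(E,T(-4))^*$.

Let $\psi:E\to T_i(-4)$ be a map, and put $E_i=\ker(\mathcal O^r\to T_i)$. Let $q$ be the node if it lies on $C_i$, and any point of $C_i$ otherwise. Then $\psi$ extends to a map $E_i\to T_i(-4)(q)$. Indeed, $E=E_i$ along $C_i$ away from the node. At the node we use $\psi(f\,\cdot)/f$, where $f$ vanishes on the other branch and is a local parameter on $C_i$.

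Let $\mathcal N$ be the normal bundle of $C_i$ and $K=\ker(\mathcal O_{C_i}^r\to T_i)$. There is an exact sequence
$$0\to T_i\otimes \mathcal N^*\to E_i|_{C_i}\to K\to0 .$$
The summands of $K$ have degree at least $1-2d_i$, whereas $T_i(-4)(q)$ has degree $-2d_i$. Moreover $\mathcal N(-4)(q)=\mathcal N^*\otimes\omega_{C_i}(q)$ has no sections, because $\mathcal N^*\subset V\otimes\mathcal O_{C_i}(-1)$. Therefore $\psi=0$. ∎

The stack of sheaves with $\operatorname{Ext}^2(E,E)=0$ is smooth, so its connected components are irreducible.

**Proposition 1.** — *All transforms of rank $r$ and charge $n$ lie in one connected component of this stack. This component contains $F\oplus\mathcal O^{r-2}$ for a general 't Hooft bundle $F$.*

*Proof:* For disjoint curves of given degrees, the transforms form an irreducible family. Following the induction of [JMT], we check that the component does not change when a degree $d+1$ is replaced by the two degrees $d$ and $1$.

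Take a curve $C$ of degree $d$ and a line $L$ meeting it once, with distinct tangents. Moving $L$ deforms $T_C\oplus T_L$ to a sheaf of the second type. On the other hand, the line bundle of bidegree $(2d-1,2)$ on $C\cup L$ is an extension of $T_C$ by $T_L$, so it specializes to $T_C\oplus T_L$. Along a smoothing of $C\cup L$, it deforms to a sheaf of the first type. Since $H^1T=0$, a surjection from $\mathcal O^r$ follows all these deformations. By Lemma 1, the two types lie in the same component.

It remains to treat $n$ lines. For this we rescale one block of a self-dual monad, a device used in [P] for charge three. Take disjoint lines $L_i=\{\ell_i=\ell_i'=0\}$ for $0\le i\le n$. Let $\Lambda=\operatorname{diag}(\ell_1,\dots,\ell_n)$ and $\Lambda'=\operatorname{diag}(\ell'_1,\dots,\ell'_n)$, and let $\mathbf 1$ be the column of $n$ ones. Put
$$\beta=(\Lambda,\ \Lambda',\ \ell_0\mathbf 1,\ \ell_0'\mathbf 1),\qquad \alpha_\varepsilon={}^t(\Lambda',\ -\Lambda,\ \varepsilon\ell_0'\mathbf 1,\ -\varepsilon\ell_0\mathbf 1).$$
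Then $\beta\alpha_\varepsilon=0$, the map $\beta$ is surjective, and every $\alpha_\varepsilon$ is injective as a map of sheaves. The cohomology sheaves thus form a flat family. For $\varepsilon\ne0$ we obtain the 't Hooft bundles of the lines $L_0,\dots,L_n$. For $\varepsilon=0$ we obtain a transform of rank two along $L_1,\dots,L_n$. We conclude by adding $\mathcal O^{r-2}$. ∎

We take $\mathbf I_{r,n}$ to be the open set of instantons in this component. It is stable under $E\mapsto E^*$, since it contains a self-dual bundle.

### Configurations of curves and points

A *configuration* of charge $n$ consists of the following data:

- disjoint curves $A_1,\dots,A_r$ of total degree $n$, each a possibly empty disjoint union of smooth rational curves;
- $2x-1$ distinct marked points on each component of degree $x$;
- for each marked point $p\in A_i$, a nonzero linear form $\lambda_p$ on $\mathbb C^r$ which does not involve the $i$-th coordinate.

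It defines the sheaf
$$E_0=\ker\Big(\bigoplus_i\mathcal I_{A_i}\xrightarrow{(\lambda_p)}\bigoplus_p\mathcal O_p\Big).$$

**Proposition 2.** — *For $E$ general in $\mathbf I_{r,n}$ and any fixed vector bundle $G$, we have $h^i(E\otimes G)\le h^i(E_0\otimes G)$ for all $i$.*

*Proof:* Let $T$ be the sheaf attached to $\bigcup A_i$. Choose a section $a_i$ of $T|_{A_i}$ whose zeros are the marked points. For $j\ne i$, choose a section $a_{ij}$ of $T|_{A_i}$, in such a way that $(a_{ij}(p))_j$ is a nonzero multiple of $\lambda_p$ at each marked point $p\in A_i$.

Let $B=\ker(\mathcal O^r\to\bigoplus\mathcal O_p)$ and consider
$$B\longrightarrow\bigoplus_i\mathcal O_{A_i},\qquad (f_1,\dots,f_r)\longmapsto\Big(f_i+\varepsilon\,a_i^{-1}\sum_{j\ne i}a_{ij}f_j\Big)_i .$$
This map is well defined and surjective for every $\varepsilon$, so its kernels form a flat family. The kernel at $\varepsilon=0$ is $E_0$. For $\varepsilon\ne0$ it is the transform defined by $(f_j)\mapsto(a_if_i+\varepsilon\sum_j a_{ij}f_j)_i$. We apply Proposition 1 and semicontinuity. ∎

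We say that $p\in A_i$ is *sent to* a set of indices $J\not\ni i$ if $\lambda_p$ is a general combination of the coordinates indexed by $J$.

**Remark 1.** — A general rational curve of degree $x$ has normal bundle $\mathcal O_{\mathbb P^1}(2x-1)^2$, except for the conic, where it is $\mathcal O_{\mathbb P^1}(2)\oplus\mathcal O_{\mathbb P^1}(4)$ (see [EV]). So $H^1\mathcal N(-D)=0$ whenever $\deg D\le2x-1$. Consequently, in a general configuration, the marked points on the curves $A_i$ with $i\notin J$ are general points of $\mathbb P^3$. They are independent of the curves indexed by $J$ and of the marked points on these curves.

## 2. Sections at general points

Let $G$ be a bundle of rank three on an irreducible variety $X$, and let $W\subset H^0G$ be finite-dimensional. The *rank* of a subspace $W'$ is the dimension of its span in the generic fibre $G_\eta$. We call $W$ *semistable* if
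$$\dim W'\le\tfrac13\operatorname{rk}(W')\dim W\quad\text{for all }W'\subset W .$$

Let $W_j$ be the space of sections vanishing at general points $p_1,\dots,p_j$. The number $\delta_j=\dim W_{j-1}/W_j$ is the rank of $W_{j-1}$, so the sequence $(\delta_j)$ is non-increasing. The next lemma is a form of the stationarity argument for joins; see [Å] and [BC].

**Lemma 2.** — *If a value $\rho>0$ occurs twice among the $\delta_j$, then $W$ has a subspace of rank $\rho$ and dimension $\sum_j\min(\rho,\delta_j)$.*

*Proof:* Suppose $\delta_j=\delta_{j+1}=\rho$. For a tuple of points, let $F(\cdot)\subset G_\eta$ be the span of the sections vanishing there. Then
$$F(p_1,\dots,p_{j-1})=F(p_1,\dots,p_j)=F(p_2,\dots,p_j).$$
Repeating this shift shows that $F(p_1,\dots,p_{j-1})$ is a fixed subspace $F$, independent of the general points. The space $W'=W\cap F$ contains $W_{j-1}$. Hence $W'_{i-1}$ has rank $\min(\rho,\delta_i)$ for every $i$, and we sum over $i$. ∎

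We shall use these notions on $X_J=\mathbb P^3\times\mathbb C^J$. If $G$ is a bundle on $\mathbb P^3$, a family $(\sigma_i)_{i\in J}$ of its sections defines the section $(p,\lambda)\mapsto\sum\lambda_i\sigma_i(p)$ of its pull-back. By Remark 1, a marked point sent to $J$ is a general point of $X_J$. For disjoint $J$ and $J'$, spaces of such sections on $X_J$ and $X_{J'}$ have a direct sum on $X_{J\cup J'}$.

**Proposition 3.** — *(i) If $W$ is semistable and $\dim W\ne3s$, evaluation at $s$ general points has maximal rank.*

*(ii) If $W$ is semistable and $\dim W-3s\ge7$, then $W_s$ is semistable.*

*(iii) If $U$ and $U'$ are semistable on $X_J$ and $X_{J'}$, then $U\oplus U'$ is semistable. If moreover $3\nmid\dim U'$, its evaluation at any number of general points has maximal rank.*

*Proof:* (i) By Lemma 2 and semistability, neither $1$ nor $2$ occurs twice among the $\delta_j$. Maximal rank fails only if $\delta_s\le2$ and $\delta_{s+1}\ge1$. The sequence is then $3,\dots,3,2,1,0,\dots$ with $\delta_s=2$, and $\dim W=3s$.

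(ii) By induction we may assume $s=1$ and $\dim W\ge10$. Let $Z$ be a general set of at most three points. By (i), the space $W(-Z)$ of sections vanishing on $Z$ has codimension $3|Z|$. For $F\subset G_\eta$ put
$$\Delta_Z(F)=\dim(W(-Z)\cap F)-\tfrac13\dim F\cdot\dim W(-Z).$$
This vanishes for $F=0$ and for $F=G_\eta$, and it does not decrease when $Z$ grows. It also satisfies
$$\Delta_Z(F+F')+\Delta_Z(F\cap F')\ge\Delta_Z(F)+\Delta_Z(F').$$

Suppose that, for a dense set of points $p$, there is a subspace $F(p)$ with $\Delta_{p}(F(p))>0$. We may assume that $F(p)$ is spanned by sections in $W(-p)$, and that its dimension $\rho\in\{1,2\}$ is constant.

If $\rho=1$, let $F$ be minimal among the subspaces containing $F(p)$ for a dense set of $p$, and let $j=\dim F$. There is a general set $Z$ of $j$ points with $F=\bigoplus_{p\in Z}F(p)$.

If $\rho=2$, let $F$ be maximal among the subspaces contained in $F(p)$ for a dense set of $p$, and let $j=\operatorname{codim}F$. There is a general set $Z$ of $j$ points with $F=\bigcap_{p\in Z}F(p)$.

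In both cases $\Delta_Z(F)\ge\sum_{p\in Z}\Delta_Z(F(p))>0$. The space $W(-Z)\cap F$ spans $F$, because a line with $\Delta_Z>0$ contains a nonzero section. So each point of $Z$ imposes exactly $\dim F$ conditions on $W\cap F$. This gives $\Delta_\varnothing(F)=\Delta_Z(F)>0$, a contradiction.

(iii) Let $W'\subset U\oplus U'$ have rank $\rho$. Then $W'\cap U$ has rank at most $\rho$. So does the projection of $W'$ to $U'$, as we see by setting $\lambda_i=0$ for $i\in J$. This proves semistability.

By (i), after exchanging the summands if necessary, the remaining case is that of $s+s'+1$ points, with $\dim U=3s+1$ and $\dim U'=3s'+2$. Specialize $s$ of the points into $X_J$ and $s'$ of them into $X_{J'}$. By (i), they leave one section $\sigma\in U$, and a subspace of $U'$ of dimension two and rank two. Fix a general $\lambda'\in\mathbb C^{J'}$. The latter subspace then spans a plane $F$ in the generic fibre of $G$, independent of the first $s$ points.

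We claim that $\sigma\notin F$. Otherwise $U\cap F$ has a nonzero section vanishing at $s$ general points. This space has rank at most two and dimension at most $2s$, so the value $1$ occurs twice in its sequence $(\delta_j)$. Lemma 2 then gives a subspace of rank one and dimension at least $s+1$, contrary to the semistability of $U$.

The three remaining sections are therefore independent at the last general point. ∎

## 3. Sections vanishing on a rational curve

Let $A$ be a general smooth rational curve of degree $x$, empty if $x=0$, and put $i_k=h^0\mathcal I_A(k)$. Hirschowitz [Hi] proved that $A$ has maximal rank:
$$i_k=\max(0,\,P(k)-kx-1)\qquad(x\ge1,\ k\ge0).$$
We call $x$ *admissible* for a bundle $G$ of rank three if $H^1(\mathcal I_A\otimes G)=0$ and $W=H^0(\mathcal I_A\otimes G)$ is semistable.

### Semistability

**Lemma 3.** — *If $x\geq 1$, $2\le j\le k$ and $i_j\ge3$, then $P(k-j)\le i_{k-1}+1$. Equality requires $i_{k-1}\in\{0,3\}$.*

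*Proof:* Put $e=k-j$. The assertion is clear for $e\le1$. For $e\ge2$, expanding gives
$$i_{k-1}-P(e)=(e-1)\Big(\tfrac12(j-1)(k+4)-x\Big)+i_j-4 .$$
We have $x\le(P(j)-4)/j\le\frac12(j-1)(j+4)$. So the large bracket is at least $1$, and the right side is nonnegative. ∎

A section of $M(j)$ or $Q(j)$ is *primitive* if it vanishes on no surface. A subspace of rank one consists of polynomial multiples of a primitive section.

Let $\sigma=\sum\sigma_i\otimes x_i$ be a primitive section of $M(j)$. If $j=1$, it vanishes at most on a line. If $j\ge2$, the relation $\sum\sigma_ix_i=0$ forces the $\sigma_i$ to span a space of dimension at least three.

Let $\sigma$ be a primitive section of $Q(j)$ with $j\ge1$. The forms $\sigma_ix_l-\sigma_lx_i$, of degree $j+1$, again span a space of dimension at least three. Indeed, they are the Plücker coordinates of a family of lines covering $\mathbb P^3$.

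**Proposition 4.** — *The degree $x$ is admissible for $M(k)$ if $k\ge3$ and $x\le(k^2+4k+6)/6$, or if $k=2$ and $x\le2$.*

*Proof:* The hypothesis gives $H^1\mathcal I_A(k-1)=0$. So $\mathcal I_A$ is $k$-regular and $H^1(\mathcal I_A\otimes M(k))=0$. With $i=i_{k-1}$ we have
$$w=\dim W=3i+k(k+2)-2x\ge3i+3 .$$

*Rank one.* Consider the multiples in $W$ of a primitive $\sigma\in H^0M(j)$. If $\sigma$ does not vanish on $A$, they form a space of dimension at most $i$. If it does and $j\ge2$, the dimension is at most $i+1$ by Lemma 3. If it does and $j=1$, then $A$ is a line and the dimension is $i+k$. All these numbers are at most $w/3$.

*Rank two.* For a point $p$, let $\partial_p:M\to\mathcal O$ be the contraction with $p$. Its values vanish at $p$. Let $W'$ have rank two and let $p$ be general. Then
$$\dim W'\le i_k-1+\kappa,\qquad\text{where }\kappa=\dim(W'\cap\ker\partial_p).$$
This kernel consists of multiples of a primitive $\sigma\in H^0M(j)$ killed by $\partial_p$. If $j=1$, the zero locus of $\sigma$ is a line through $p$, so $\sigma$ does not vanish on $A$. Hence $\kappa\le i+1$, and $\kappa\le i$ unless $i\in\{0,3\}$. We compare this with
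$$\tfrac23w-(i_k-1+i)=\tfrac16\big(k(k-1)-2x\big).$$

For $k\ge6$ the right side is at least $1$. For $k\le5$ it is nonnegative and $i\notin\{0,3\}$, except when $(k,x)$ is $(3,3)$, $(2,2)$ or $(3,4)$.

For $(3,3)$ the right side is zero. The sections of $M(2)$ vanishing on a twisted cubic form a pencil, and each is killed by $\partial_p$ for at most one $p$. So for general $p$ the section $\sigma$ does not vanish on $A$ if $j=2$, and $\kappa\le i=3$ in all cases.

In the last two cases, $w$ is $7$ and $10$ respectively. The space $W$ contains $f\cdot\Lambda^2V$, where $f$ is the equation of the plane or the quadric containing $A$. Write $W'\subset\ker\tau$, with $\tau$ a primitive section of a twist of $Q$. The Plücker coordinates of $\tau$ span $\tau(\Lambda^2V)$, so $\operatorname{codim}W'\ge3$. This settles $(2,2)$.

For $(3,4)$ we need $\operatorname{codim}W'\ge4$. This holds unless the lines defined by $\tau$ form a plane of the Grassmannian, that is, unless $\tau=\partial_o$ for a point $o$. It then suffices to find $\sigma\in W$ with $\partial_o\sigma$ not divisible by $f$.

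On the quadric, $A$ has type $(1,3)$. Let $u,v$ be a basis of the forms of type $(1,0)$, and let $z$ be a general form of type $(0,1)$. Take cubics $g_0,g_1$ through $A$ with residual equations $u^2$ and $uv$, and take the linear forms $y_0=vz$, $y_1=uz$. Then $f$ divides $g_0y_0-g_1y_1$. So some $\sigma\in W$ equals $g_0\otimes y_0-g_1\otimes y_1$ modulo $f$. Since $y_0$ and $y_1$ do not both vanish at $o$, this $\sigma$ has the required property. ∎

**Proposition 5.** — *The degree $x$ is admissible for $Q(k)$ if $k\ge1$ and*
$$x\le\frac{(k+1)(k+2)^2-12}{6k-2}.$$
*It is also admissible if $k=1$ and $x\le3$, or if $k=0$ and $x\le1$.*

*Proof:* Put $i=i_k$ and $y=\binom{k+2}2-x$. The displayed bound gives $H^1\mathcal I_A(k)=0$ and $3i\ge y+3$. The Euler sequence then gives $H^1(\mathcal I_A\otimes Q(k))=0$ and $w=3i+y$. We have $y\ge3$, except for $k=x=1$, where $y=i=2$.

*Rank one.* By Lemma 3, applied with $k+1$ in place of $k$, a subspace of rank one has dimension at most $i+1$. If $i=2$, it has dimension at most $i$. In both cases this is at most $w/3$.

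*Rank two.* Such a subspace $W'$ is killed by a primitive $\tau\in H^0M(j)$. Let $\tau',\tau''$ be general combinations of the coordinates of $\tau$; they are coprime. The space $\tau(W)$ contains $\tau'I+\tau''I$, where $I=H^0\mathcal I_A(k)$. Hence $\operatorname{codim}W'\ge2i-\kappa$, where $\kappa$ is the dimension of the space of forms $g$ of degree $k-j$ with $\tau'g,\tau''g\in I$. We need $\kappa\le i-y/3$.

Lemma 3 gives
$$\kappa\le i_{k-1}+1=\max(0,i-y)+1\le i-y/3,$$
unless $j=1$ and $A$ is a line. In that case $\kappa\le i-y+k$, and $k\le2y/3$.

In the cases not covered by the displayed bound, $H^1(\mathcal I_A\otimes Q(k))$ still vanishes. The space $W$ is then zero, or $H^0Q$, or the product of $H^0Q$ with a linear form. All of these are semistable. ∎

### A curve of degree seven

Proposition 3 (i) says nothing when $\dim W=3s$. We shall need the following instance of this case. It is one step of the Horace method for $\Omega^1$, as in [HS].

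**Lemma 4.** — *No nonzero section of $M(5)$ vanishes on the general union of a rational sextic $R$, a line $L$ and twelve points.*

*Proof:* Let $H=\{x_0=0\}$ be a general plane containing $L$. Take six general points $Z'$ in $\mathbb P^3$ and six general points $Z''$ in $H$. The space $F$ of quartics through $R\cup Z'$ has dimension $4$.

The sections of $M(4)$ vanishing on $R$ form a semistable space of dimension $15$, so none of them vanishes on $Z'$. It follows that
$$\mu:F^3\to H^0\mathcal O_H(5),\qquad(g_1,g_2,g_3)\mapsto g_1x_1+g_2x_2+g_3x_3,$$
is injective. Indeed, if $\sum g_ix_i=-x_0g_0$, then $g_0\in F$.

A general union of a rational curve and lines has maximal rank [HH2]. Thus $R\cup L$ lies on five independent quartics, and $F$ restricts isomorphically to a hyperplane of $H^0\mathcal O_L(4)$.

The curve $R$ lies on just one surface of degree at most three, a cubic $g$. If $F$ had a fixed component we would get $F=gV$, which does not restrict injectively to $L$. So $F$ has no base point on the general line $L$. A hyperplane of binary quartics without base points generates all binary quintics. Therefore the elements of $\operatorname{im}\mu$ vanishing on $L$ form a space of dimension $6$, and only zero among them vanishes on $Z''$.

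Now let $\sigma=\sum\sigma_i\otimes x_i$ vanish on $R\cup L\cup Z'\cup Z''$. Restrict $(\sigma_1,\sigma_2,\sigma_3)$ to $H$ and divide by the equation of $L$. We obtain a linear syzygy among the quartics through the twelve general points $(R\cap H)\cup Z''$. There is no such syzygy, since the Hilbert–Burch matrix of twelve general points is a $2\times3$ matrix of quadrics. Hence $\sigma_i=x_0g_i$ with $g_i\in F$ for $i\geq 1$, and $\sigma_0|_H=-\mu(g_1,g_2,g_3)$. This form vanishes on $L\cup Z''$, so $\sigma=0$. ∎

## 4. Distribution of the points

For $k\ge0$, let $G$ be one of the following bundles. Then $\chi:=\chi(E\otimes G)=rh-cn$.

| $G$ | $h$ | $c$ |
|---|---|---|
| $\mathcal O(k)$ | $P(k)$ | $k+2$ |
| $M(k)$ | $k(k+2)(k+3)/2$ | $3k+5$ |
| $Q(k)$ | $(k+1)(k+2)(k+4)/2$ | $3k+7$ |

This section is devoted to the proof of the following statement.

**Proposition 6.** — *Let $r\ge3$ and $(G,r,n)\ne(M(1),3,2)$. For $E$ general in $\mathbf I_{r,n}$, one of $H^0(E\otimes G)$ and $H^1(E\otimes G)$ vanishes.*

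The case $G=M$ follows from Proposition 2, since $H^0M=0$. We exclude it from now on.

Consider a general configuration with $H^1(\mathcal I_{A_i}\otimes G)=0$ for all $i$, and put $W^i=H^0(\mathcal I_{A_i}\otimes G)$. The groups $H^0$ and $H^1$ of $E_0\otimes G$ are the kernel and cokernel of
$$\Phi:\bigoplus_iW^i\to\bigoplus_pG|_p .$$
By Proposition 2, it is enough to find a configuration for which $\Phi$ has maximal rank.

Adding a line and its marked point replaces $E_0$ by a subsheaf. An injective $\Phi$ therefore settles all larger charges, and we may assume
$$n\le\lceil rh/c\rceil .$$

For $x\ge1$ put
$$s_x=2x-1,\qquad\chi_x=h-cx,\qquad w_x=\chi_x+\operatorname{rk}(G)\,s_x .$$
An irreducible curve $A_i$ of degree $x$ carries $s_x$ marked points and has $\dim W^i=w_x$. Finally, let $d=\lfloor h/c\rfloor$.

**Fact 1.** — *Partition the indices into blocks $J$. Let $N_J$ be the number of marked points on the curves of $J$, and let $N=\sum N_J$. Suppose that $\sum t_J\le N$, and that $t_J+N_J\le N$ for every $J$. Then we can send $t_J$ points to each block $J$, using no point twice.*

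This is Hall's marriage theorem, since each point is available to at least one of any two blocks. We shall leave points unused only when proving injectivity. Their forms $\lambda_p$ are then arbitrary.

### Line bundles

Here general points always impose the expected number of conditions, and $H^1\mathcal I_A(k)=0$ as soon as $w_x\ge0$.

For $k=0$ we have $n<r$. Take $n$ lines and $r-n$ empty curves, and spread the $n$ points evenly among the empty ones.

Let $k\ge1$. If $n\le rd$, take curves of degree at most $d$ and send the points of $A_i$ to $i+1$ modulo $r$. We call this the *cyclic* configuration. Its map $\Phi$ is surjective.

Otherwise take curves of degrees $d$ and $d+1$. From $d=\lfloor(k+1)(k+3)/6\rfloor$ we get $s_d\ge k$ and $s_d\ge\chi_d$. Hence $w_{d+1}=w_d-k\ge0$, and
$$w_d+s_d\le3s_d\le N,\qquad w_{d+1}+s_{d+1}\le2s_d+3\le N .$$
Fact 1 lets us send any numbers $t_i\le\dim W^i$ of points to the indices $i$, provided that $\sum t_i\le N$. So $\Phi$ has maximal rank.

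### Reduction for bundles of rank three

We have $54h\equiv\pm20\pmod c$, so $\chi_d=0$ occurs only for $G=M(5)$, where $d=7$. In that case take the cyclic configuration with degrees at most $7$. In degree $7$ use the curve $R\cup L$ of Lemma 4, which carries twelve points. For this curve, evaluation at twelve general points is bijective, by Lemma 4 and because the Euler characteristic is zero. The other curves are admissible and have $\dim W^i\ge53$. Thus $\Phi$ is surjective.

We treat $M(1)$ at the end of the section. For all the other bundles, $\chi_d>0>\chi_{d+1}$, and every degree $x\le d+1$ is admissible (for $k\geq3$, see the table below). By Proposition 3 (i), the cyclic configuration settles $n\le rd$ and $n=r(d+1)$. It remains to consider
$$rd<n<r(d+1).$$

### The twists $k\ge3$

We set aside two curves which together absorb an exact number of points. The other $m=r-2$ curves are then joined one after another.

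Let $D$ be the integer part of the bound in Proposition 4 or 5. Dividing these bounds shows that they exceed $h/c+2$ for $k\ge10$, so $D\ge d+2$ there. For smaller $k$, the pairs $(d,D)$ are as follows.

| $k$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|
| $M(k)$ | 3, 4 | 4, 6 | 7, 8 | 9, 11 | 12, 13 | 15, 17 | 18, 20 |
| $Q(k)$ | 4, 5 | 6, 7 | 8, 10 | 11, 12 | 14, 15 | 17, 19 | 21, 23 |

Two cases with $r=3$ are settled directly by Fact 1 and Proposition 3 (i). In both, $\Phi$ is injective.

- For $Q(3)$ and $n=14$, take degrees $4,5,5$. The dimensions are $27,17,17$, and we send them $10,6,6$ points.
- For $Q(7)$ and $n=43$, take degrees $14,14,15$. The dimensions are $85,85,63$, and we send them $29,29,22$ points.

We exclude these two cases from now on.

*Choice of the degrees.* The difference $w_x-w_{x+1}=c-6$ is prime to $3$. Put
$$(a,b)=\begin{cases}(d-1,d+1)&\text{if }3\mid w_d,\\(d,d+2)&\text{if }3\mid w_{d+1},\\(d,d+1)&\text{otherwise,}\end{cases}$$
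except for $Q(7)$, where we take $(a,b)=(13,14)$. Then $w_a$ and $w_b$ are prime to $3$, and $\nu=(w_a+w_b)/3$ is an integer.

Give the degrees $a$ and $b$ to $A_{r-1}$ and $A_r$; we call these two curves *the pair*. Give the other curves degrees $d_1\le\dots\le d_m$, differing by at most one, with sum $n-a-b$. They lie in $\{d,d+1\}$, with two possible exceptions:

- we may have $d_1=d-1$;
- we have $d_m=d+2$ if $(a,b)=(d-1,d+1)$ and $n=r(d+1)-1$.

All these degrees are admissible. This needs checking only when $D=d+1$. For $Q(6)$ the pair is $(d,d+1)$. For $Q(7)$ we have $r\ge4$, and so $n-27\le15m$. For $M(3)$, $M(7)$, $Q(3)$ and $Q(4)$, the pair is $(d-1,d+1)$, and $\chi_d/c$ equals $\frac3{14},\frac3{26},\frac38,\frac6{19}$ respectively. The equality $n=r(d+1)-1$ requires $\chi_d/c>1-2/r$, which happens only in an excluded case.

When $\chi=0$ we also want $3\nmid w_{d_m}$. If this fails, then $d_m=d+1$ and some $d_i$ equals $d$. We move that curve to the last place.

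Put $\vartheta=\chi_d$ if $3\mid w_{d+1}$, and $\vartheta=0$ otherwise. Let $N'$ be the number of marked points on $A_1,\dots,A_m$. Since $n\ge rd+1$, we have $N'\ge u$, where $u=s_{3d+1-a-b}$.

**Fact 2.** — *The following inequalities hold:*
$$w_b\ge7,\qquad w_a+w_b\ge w_d+7,\qquad3(s_a+s_b)\ge w_d+7+\max(3,\vartheta),\tag{1}$$
$$u\ge5,\qquad3u\ge\chi_a+\chi_b,\qquad3(u+s_b)\ge w_a+8 .\tag{2}$$

*Proof:* In four cases they can be read from the following values.

| $G$ | $w_a,\ w_b$ | $w_d$ | $s_a,\ s_b$ | $u$ | $\chi_a+\chi_b$ | $\vartheta$ |
|---|---|---|---|---|---|---|
| $M(3)$ | 26, 10 | 18 | 3, 7 | 7 | 6 | 0 |
| $M(4)$ | 37, 26 | 37 | 7, 9 | 7 | 15 | 0 |
| $Q(3)$ | 37, 17 | 27 | 5, 9 | 9 | 12 | 0 |
| $Q(7)$ | 107, 85 | 85 | 25, 27 | 31 | 36 | 4 |

In all other cases $d\ge6$ and $1\le\chi_d\le c-1\le3d$. Therefore $2c-4\le w_d\le9d-3$.

It follows that $w_b\ge w_d-2(c-6)\ge8$, and clearly $w_a\ge w_d$. Next, $3(s_a+s_b)\ge12d-6\ge w_d+10$. If $\vartheta\ne0$, then $3(s_a+s_b)=12d+6\ge w_d+7+\vartheta$. This proves (1).

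We have $u\ge2d-3\ge5$. If $a=d-1$, then $3u=6d+3\ge2\chi_d$ and $3(u+s_b)=12d+6\ge w_d+c+2=w_a+8$. If $a=d$, then $3u\ge\chi_d\ge\chi_a+\chi_b$ and $3(u+s_b)=12d\ge w_d+8$. This proves (2). ∎

*First case: $N'\le\nu$.* Put $t_a=\lfloor(w_a-7)/3\rfloor$ and $t_b=\lfloor(w_b-7)/3\rfloor$, so that $t_a+t_b=\nu-5$. We claim that
$$\min(t_a,s_b)+\min(t_b,s_a)\ge\nu-u\geq\nu-N' .$$
The three inequalities (2) give this bound for $t_a+t_b$, for $s_a+s_b$ and for $s_b+t_b$ respectively. The last of them also gives it for $t_a+s_a$, because $w_x+3s_x$ decreases with $x$.

We can therefore send $\nu-N'$ points from one curve of the pair to the other, at most $t_a$ of them to $r-1$ and at most $t_b$ to $r$. By Proposition 3 (ii), two semistable spaces remain. Their dimensions are prime to $3$ and add up to $3N'$. Send the $N'$ points of $A_1,\dots,A_m$ to $\{r-1,r\}$. By Proposition 3 (iii), this block of $\Phi$ is bijective.

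Send the remaining points of the pair to $\{1,\dots,m\}$. This block has index $\chi$, and $W^1\oplus\dots\oplus W^m$ is semistable. It has maximal rank by Proposition 3 (i) if $\chi\ne0$, and by Proposition 3 (iii) if $\chi=0$.

*Second case: $N'>\nu$.* List the marked points of $A_1,\dots,A_m$ in this order, and send the first $\nu$ of them to $\{r-1,r\}$. This block is bijective by Proposition 3 (iii).

These $\nu$ points include all those of $A_1$. Indeed $3s_{d+1}\le w_d+7\le3\nu$, and if $d_1=d+2$ then $3\nu=2w_d\ge3s_{d+2}$.

If $\chi<-3$, leave the next $q$ points unused, stopping when $\chi+3q\in\{-3,-2,-1\}$ or when the list ends. Otherwise put $q=0$. Send each later point, lying on $A_j$ say, to $\{1,\dots,j-1\}$. Finally send all the points of the pair to $\{1,\dots,m\}$.

For $2\le j\le m$, let $U^j\subset W^1\oplus\dots\oplus W^{j-1}$ be the subspace cut out by the points coming from $A_2,\dots,A_j$. We show by induction that these conditions are independent and that $U^j$ is semistable.

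The space $U^j$ is obtained from the semistable space $U^{j-1}\oplus W^{j-1}$ by imposing general points (with $U^1=0$). If there are no such points, there is nothing to prove. Otherwise, by Proposition 3, it suffices that the expected dimension of $U^j$ be at least $7$. That dimension is
$$R_j=w_a+w_b+3q+\sum_{i\le j}\chi_{d_i}-w_{d_j}.$$

The sequence $\chi_{d_i}$ is non-increasing, apart from a last term which may have been moved, and its sum is $\chi-\chi_a-\chi_b$. So its partial sums are at least $\min(0,\chi-\chi_a-\chi_b-\vartheta')$, where $\vartheta'=\vartheta$ if a curve was moved and $\vartheta'=0$ otherwise. Since $w_{d_j}\le w_d$, we obtain
$$R_j\ge\min\big(w_a+w_b,\ 3(s_a+s_b)+\chi+3q-\vartheta'\big)-w_d .$$
Here $\chi+3q\ge-3$, and $\vartheta'\ne0$ only if $\chi=0$. Thus $R_j\ge7$ by (1).

The points of the pair are now imposed on the semistable space $U^m\oplus W^m$. This evaluation has index $\chi+3q$, which has the same sign as $\chi$. It has maximal rank by Proposition 3 (i) or (iii). Hence $\Phi$ has maximal rank.

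### The small twists

**The bundle $Q$.** Here $0<n<r$. Take $n$ lines, for which $W^i=0$, and send all their points to the set of the $r-n$ empty curves. As $H^0Q$ is semistable of dimension $4$, Proposition 3 applies.

**The bundle $Q(1)$.** Write $n=3x+y$ with $0\le y\le2$; then $1\le x<r$. Take $x$ twisted cubics, one curve of degree $y$, and empty curves. The dimensions of the $W^i$ are $15,8,4,0$ in degrees $0,1,2,3$.

A vector field vanishing at five general points is zero. So every $W^i$ has maximal rank at any number of general points. At most one of the dimensions is prime to $3$. Send at most $\lfloor\dim W^i/3\rfloor$ points to $i$ if $\chi\ge0$, and $\lceil\dim W^i/3\rceil$ points if $\chi<0$. Fact 1 applies, because $t_i+N_i\le5\le N$.

**The bundle $Q(2)$.** Take $j=3r-n$ conics, with $w_2=19$, and $r-j$ twisted cubics, with $w_3=12$. Then $N=5r-2j$.

For a cubic, evaluation at four general points $p_l$ is bijective. Indeed, a section is the composite of the dominant map $\varphi:\mathbb P^3\dashrightarrow\mathbb P^2$, given by the quadrics through the cubic, with a linear map $g:\mathbb C^3\to V^*$. It vanishes at $p_l$ if $g\varphi(p_l)\in\mathbb Cp_l$. The $p_l$ are independent, while the $\varphi(p_l)$ satisfy a relation with nonzero coefficients. Hence $g=0$.

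If $r\le4j$, Fact 1 distributes all the points, at most six to each conic and at most four to each cubic. If $r>4j$, it sends four points to each cubic and the other $r+2j$ to the set of all conics. We conclude by Proposition 3.

**The bundle $M(2)$.** Take $j=2r-n$ lines, with $w_1=12$, and $r-j$ conics, with $w_2=7$.

For a line $\{x_0=x_1=0\}$, evaluation at four general points is bijective. To see this, take a $2\times4$ matrix of linear forms with last column ${}^t(-x_1,x_0)$ and with the other entries general. It drops rank at four points. The quadrics through these points and the line are spanned by the three minors involving the last column. A linear syzygy among them would give a linear syzygy of the matrix, and the Buchsbaum–Rim complex shows that there is none.

If $r\le4j$, Fact 1 distributes all the points, at most four to each line and at most two to each conic.

Suppose $r>4j$, so that $r\ge5$. Let each conic send two points to the next conic, cyclically. For a conic in the plane $f=0$ which receives $p$ and $q$, one section remains. Its value at $z$ is $f(z)$ times an equation of the plane $\langle p,q,z\rangle$. Three such sections are independent at a general point.

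Group the conics in threes, with possibly one smaller group. One marked point is left on each of the $r$ curves. Applying Fact 1 to these points, send four to each line and one to each of as many groups as possible, the complete groups first. Then $\Phi$ is surjective if $3(r-4j)\le r-j$, and injective otherwise.

**The bundle $M(1)$.** For a line, $w_1=1$. The cyclic configuration of $r$ lines has $\Phi$ injective, which settles $n\ge r$. If $2n\le r$, the case of line bundles gives $H^1E=0$. Then $E$ is $1$-regular and $H^1(E\otimes M(1))=0$.

Assume $r/2<n<r$. We know that $H^1E(1)=0$, so $\alpha$ extends along every deformation of $\beta$. We may therefore take $\beta$ general. Put $A=H^1E(-1)$ and $B=H^1E$, of dimensions $a=n$ and $b=2n-r<a$. The multiplication $\mu:A\to V^*\otimes B$ is general.

The Koszul resolution
$$0\to\mathcal O(-2)\to\Lambda^3V\otimes\mathcal O(-1)\to\Lambda^2V\otimes\mathcal O\to M(1)\to0$$
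identifies $H^0$ and $H^1$ of $E\otimes M(1)$ with the kernel and cokernel of
$$V^*\otimes A\to\Lambda^2V^*\otimes B,\qquad v\otimes\xi\mapsto v\wedge\mu(\xi).$$

Suppose $2a\le3b$, which forces $a\ge3$. The tensors of rank $1,2,3,4$ in $\mathbb P(V^*\otimes A)$ form families of dimension at most $a+2$, $2a+3$, $3a+2$, $4a-1$. For such a tensor, lying in the kernel imposes $3b$, $5b$, $6b$, $6b$ linear conditions on $\mu$ respectively. Each number of conditions exceeds the corresponding dimension, so the map is injective.

Suppose $2a\ge3b$. A nonzero $\omega\in\Lambda^2V\otimes B^*$ has a support in $V$ of dimension $2$, $3$ or $4$. The corresponding projective families have dimension at most $b+3$, $3b+2$, $6b-1$. For such an $\omega$, annihilating the image imposes $2a$, $3a$, $4a$ conditions on $\mu$ respectively. So the map is surjective unless $(a,b)=(2,1)$, that is, unless $(r,n)=(3,2)$.

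This completes the proof of Proposition 6. ∎

**Remark 2.** — For $(r,n)=(3,2)$ the image is $V^*\wedge\mu(A)$, which has dimension $5$. Thus $h^0(E\otimes M(1))=3$ and $h^1(E\otimes M(1))=1$.

## 5. The minimal resolution

*Proof of the Theorem:* Let $G$ be $\mathcal O$, $M$ or $Q$. The monad and Bott's formulas show that $E\otimes G(k)$ has no $H^2$ or $H^3$ for $k\ge-1$, and no $H^0$ for $k=-1$. Together with Proposition 6, this gives (i) in all twists $k\ge-1$. Only finitely many open conditions on $E$ are involved, by Castelnuovo–Mumford regularity.

The twists $k\le-3$ follow by Serre duality, since $E^*$ is also general in $\mathbf I_{r,n}$. For $k=-2$ we use the Euler sequences: $E(-2)$ has no cohomology, and each of $E(-1)$ and $E(-3)$ has a single nonzero group. This proves (i). It also shows that $E$ and $E\otimes Q$ have natural cohomology when $(r,n)=(3,2)$.

Let $\Gamma=\bigoplus_kH^0E(k)$. By the choice of $t$ we have $\Gamma_{t-1}=0$ and $H^1E(t)=0$, so $E$ is $(t+1)$-regular. Hence $\operatorname{Tor}_p(\Gamma,\mathbb C)$ lies in degrees $t+p$ and $t+p+1$. We compute it with the Koszul complex, using the exact sequences
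$$0\to\Lambda^pM(t)\to\Lambda^pV\otimes\mathcal O(t)\to\Lambda^{p-1}M(t+1)\to0 .$$
We obtain
$$\operatorname{Tor}_p(\Gamma,\mathbb C)_{t+p}=H^0(E\otimes\Lambda^pM(t)),\qquad\operatorname{Tor}_{p-1}(\Gamma,\mathbb C)_{t+p}=H^1(E\otimes\Lambda^pM(t)).$$
Now $\Lambda^2M=Q(-1)$ and $\Lambda^3M=\mathcal O(-1)$. By (i), these two spaces have dimensions $e_p^+$ and $e_p^-$, and $e_3\le0$. This proves (ii).

For $(r,n)=(3,2)$ we have $t=1$, $e_0=6$, $e_2=-2$ and $e_3=-1$. Remark 2 supplies the two spaces with $p=1$, which proves (iii). ∎

**Corollary 1.** — *Let $r\geq 3$ and $(r,n)\ne(3,2)$. The module of sections of a general $E\in\mathbf I_{r,n}$ is generated in its lowest degree $t$ if and only if $2(3t+5)n\le rt(t+2)(t+3)$. In that case $E(t)$ is globally generated.*
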